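\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact Lyapunov exponent and a first-order transition
in the Anderson model of infinite width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuzovkov and co-workers solved the second moments of the Cauchy problem
for the Anderson model and inferred a first-order transition. We prove a
first-order transition for the true, almost sure Lyapunov exponent. For
binary alloys in high dimensions this exponent is found exactly at every
disorder strength. It equals the second-moment exponent, and its derivative
jumps at an explicit critical disorder. In two dimensions with power-law
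hopping along the layers we obtain the same transition, with exact critical
point and jump. On the square lattice the two exponents differ at every
disorder strength, provided the modulus of the potential is random. The
transition concerns the largest Lyapunov exponent and is not a
metal-insulator transition.
\end{abstract}

\section{Introduction}

Kuzovkov \emph{et al.} \cite{K1,K2} treated the Schr\"odinger equation of an
infinitely wide sample as a recursion from layer to layer, and calculated
$\av{\psi^2}$ exactly. Their central claim is that disorder drives a
first-order transition, with two phases occurring in different realizations
of the potential. Marko\v{s} \emph{et al.} \cite{Comment} objected that
$\av{\ln|\psi|}$ has to be studied instead. The Reply \cite{Reply} maintains
that the second moment serves equally well, and that transfer matrices of
finite width miss the phase structure.

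What does a single realization do? The analytic work on this problem
\cite{K1,K2,Suslov} gives the exponent $\gamma_2$ of the second moment, which
is only an upper bound for the almost sure exponent $\gamma_0$. In one
dimension the two differ. We show that in high dimensions they can coincide
for \emph{all} disorder strengths, and that $\gamma_0$ itself then has a
first-order transition.

The closest earlier results concern directed polymers. For positive weights,
weak disorder leaves the growth rate unchanged in three or more transverse
dimensions \cite{IS,Bolthausen,EW}. For weights with random signs or phases,
Cook and Derrida \cite{CD} found in mean-field theory an additional phase, in
which the second moment gives the typical growth. This was proved on trees
\cite{DES,MM}. The pairing of paths that underlies this phase is also well
known \cite{Medina}. Our strong-disorder phase is its counterpart for the
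Schr\"odinger equation on a finite-dimensional lattice.

The proof has two main steps. (i) The pole of the second-moment filter of
\cite{K1,K2} gives a positive martingale which is \emph{quadratic} in $\psi$.
(ii) Its variance is bounded uniformly in the initial data and in the
disorder strength, down to the critical point. The results are stated in
section 2, and these two steps occupy sections 3 and 4. Section 5 treats weak
disorder. Sections 6 and 7 apply the method to high dimensions and to two
dimensions.

\section{Recursion relation and results}

Let $n$ number the layers and $x\in\mathbb Z^d$, $d=D-1$, the sites of a
layer. The Schr\"odinger equation is
\begin{equation}\label{rec}
\psi_{n+1}=\ell*\psi_n-\varepsilon_n\psi_n-\psi_{n-1},\qquad n\ge1 .
\end{equation}
Here $\ell(0)=E\ge0$ is the energy, and $\ell(x)=\ell(-x)\ge0$, $x\neq0$, is
the summable lateral hopping. On the hypercubic lattice $\ell(x)=1$ for the
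$2d$ nearest neighbours. There the signs of $E$ and of the hopping can be
changed by multiplying $\psi$ by alternating signs, so our convention is no
restriction.

The potentials $\varepsilon_n(x)$ are independent and identically
distributed, bounded and symmetric, with variance $\sigma^2>0$. By an
\emph{alloy of width $b$} we mean $\varepsilon=\pm V+\zeta$, with a fair sign
and an independent symmetric $\zeta$, $|\zeta|\le b$. The disorder strength
is varied through $V$. Bernoulli disorder is the case $b=0$.

A \emph{signal} is a solution of \eqref{rec} with non-random, real, finitely
supported data $(\psi_1,\psi_0)\ne0$. Put $\Psi_n=(\psi_{n+1},\psi_n)$ and
\[
\gamma_0=\lim_{n\to\infty}\frac1n\ln\|\Psi_n\| ,
\]
where $\|\cdot\|$ is the Euclidean norm.

Let $\cE(k)=\hat\ell(k)$ and $J=\cE(0)=2\cosh\gamma_c$, so that $\gamma_c$ is
the largest growth rate in the ideal lattice. Writing $\int$ for the
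normalized integral over the Brillouin zone, define
\[
g_s(\gamma)=\int\frac{1}{[4\cosh^2\gamma-\cE(k)^2]^s},\qquad
\sigma_c^{-2}=\lim_{\gamma\downarrow\gamma_c}g_1(\gamma)\coth\gamma .
\]
For $\sigma\le\sigma_c$ put $\gamma_2=\gamma_c$. For $\sigma>\sigma_c$ let
$\gamma_2>\gamma_c$ be the unique root of
\begin{equation}\label{pole}
\sigma^2\int\frac{1}{4\cosh^2\gamma_2-\cE(k)^2}=\tanh\gamma_2 .
\end{equation}
Equation \eqref{pole} and the threshold $\sigma_c$ are those of the filter
pole in \cite{K1,K2}. If $g_2(\gamma_c)<\infty$, differentiation of
\eqref{pole} shows that $d\gamma_2/d\sigma$ jumps at $\sigma_c$ from zero to
\begin{equation}\label{slope}
s_c=\frac1{\sigma_c}\left[\frac1{\sinh2\gamma_c}
+2\sinh(2\gamma_c)\,\frac{g_2(\gamma_c)}{g_1(\gamma_c)}\right]^{-1}>0 .
\end{equation}

\begin{theorem}\label{T1}
There are $D_0$ and $c_0>0$ with the following property. Take the hypercubic
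lattice with $D\ge D_0$, an energy $|E|\le c_0\sqrt D$, an alloy of width
$b\le c_0\sqrt D$, and any signal.

(a) For every $\sigma>0$, almost surely $\gamma_0$ exists and equals
$\gamma_2$. Moreover $\sigma_c>0$, and $d\gamma_0/d\sigma$ jumps at
$\sigma_c$ from $0$ to $s_c>0$.

(b) For $\sigma>\sigma_c$ the sequence $\ln\|\Psi_n\|-n\gamma_2$ is almost
surely bounded.

(c) For $\sigma>\sigma_c$ the largest Lyapunov exponent of the bar with
periodic cross-section $(\mathbb Z/M\mathbb Z)^d$ tends to $\gamma_2$ as
$M\to\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $D=2$ and $\ell(x)=(1+|x|/R)^{-1-\alpha}$ for $x\ne0$. Fix
$0<\alpha\le1/5$, $E\ge0$ and the width $b$ of the alloy, and let $R$ be
sufficiently large. Then $\sigma_c>0$, $s_c>0$, and every signal has almost
surely $\gamma_0=\gamma_c$ if $\sigma\le\sigma_c$. If $t=\sigma-\sigma_c>0$
is small, then almost surely all limit points of $n^{-1}\ln\|\Psi_n\|$ lie in
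\[
[\,\gamma_2-Ct^{1/\alpha}\ln(1/t),\ \gamma_2\,],
\]
with $C$ independent of $t$. In particular they equal $\gamma_c+s_ct+o(t)$.
\end{theorem}

\begin{theorem}\label{T3}
On the square lattice, let $E$ be arbitrary and $|\varepsilon|$ not constant.
Then every signal has almost surely
$\limsup n^{-1}\ln\|\Psi_n\|<\gamma_2$.
\end{theorem}

Below, $c$ and $C$ are positive constants which may change from line to line.

\section{Second moments}

Put $\lambda=e^{\gamma_c}$, $z=e^{2\gamma_2}$ and
$\delta=2(\gamma_2-\gamma_c)$. The propagator of the ideal lattice is defined
by $K_0=0$, $K_1=\mathbf 1_{\{0\}}$, $K_{j+1}=\ell*K_j-K_{j-1}$. Its Fourier
transform is the Chebyshev polynomial
\begin{equation}\label{cheb}
\hat K_j=U_{j-1}(\cE/2)=\prod_{i=1}^{j-1}\Bigl(\cE-2\cos\frac{\pi i}{j}\Bigr),
\qquad |\hat K_j|\le j\lambda^{j-1}.
\end{equation}
The generating function
$\sum_{n\ge0}t^nU_n(\cE/2)^2=(1+t)/\{(1-t)[(1+t)^2-t\cE^2]\}$ gives
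\begin{equation}\label{gen}
\sum_{j\ge1}e^{-2\gamma j}\|K_j\|^2=g_1(\gamma)\coth\gamma .
\end{equation}
This is strictly decreasing in $\gamma$, so the root of \eqref{pole} is
indeed unique. We rescale:
\[
\xi=\varepsilon/\sigma,\quad f_n=z^{-n/2}\psi_n,\quad I_n(x)=f_n(x)^2,\quad
a_j=\sigma z^{-j/2}K_j,\quad r_j(x)=a_j(x)^2 .
\]
By \eqref{gen}, $\sum_{j,x}r_j(x)=\min(1,\sigma^2/\sigma_c^2)$. Thus $r$ is
the step law of a random walk in $(n,x)$, which is killed at a positive rate
if $\sigma<\sigma_c$. Let $u=\sum_{k\ge0}r^{*k}$ be its Green function. When
the layer index is omitted, $*$ denotes convolution in both variables. The
walk visits each layer at most once, so $\|u_j\|_1\le1$.

Let $\av{\cdot}_m$ be the average conditional on the potentials in layers
$1,\dots,m$, and let $\varphi_n=\av{f_n}$. For $n>m$, iteration of
\eqref{rec} gives
\begin{equation}\label{duh}
f_{n|m}:=\av{f_n}_m=\varphi_n-\sum_{l=1}^m a_{n-l}*(\xi_lf_l),
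\qquad f_{n|n-1}=f_n .
\end{equation}
Since $f_m$ is independent of $\xi_m$,
\begin{equation}\label{ito}
f_{n|m}^2=f_{n|m-1}^2+r_{n-m}*I_m+\Delta_{n,m},\qquad
\av{\Delta_{n,m}}_{m-1}=0 .
\end{equation}
Summing over $m<n$ and solving for $I$, we obtain
\begin{equation}\label{ren}
I=u*(\varphi^2+\Delta),\qquad \Delta_n=\sum_{m<n}\Delta_{n,m}.
\end{equation}

The central quantity is
\[
W_m=\sum_{n>m}\|f_{n|m}\|^2
=\sum_{j\ge1}z^{-m-j}\|K_j*\psi_{m+1}-K_{j-1}*\psi_m\|^2 .
\]
Keeping the terms $j=1,2$, or using \eqref{gen} and \eqref{cheb}, we find
\begin{equation}\label{equiv}
c\|\Psi_m\|^2\le z^mW_m\le
C\min\{\|\Psi_m\|_1^2,\ (1+\delta^{-3})\|\Psi_m\|^2\}.
\end{equation}
One step of \eqref{rec} is bounded and has a bounded inverse. Hence $W_m>0$,
and for $\delta>0$
\begin{equation}\label{kappa}
\kappa\le W_m/W_{m-1}\le1/\kappa,\qquad \kappa=c/(1+\delta^{-3}).
\end{equation}
The constants here depend on the model, locally uniformly in $\sigma$.

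By \eqref{ren}, $\av I=u*\varphi^2$, so $\av{\|f_n\|^2}\le W_0$. The
Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{upper}
\limsup n^{-1}\ln\|\Psi_n\|\le\gamma_2 .
\end{equation}
If $\sigma\ge\sigma_c$, then $r$ has total mass one, and \eqref{ito} yields
\begin{equation}\label{mart}
W_m-W_{m-1}=\sum_{i\ge1}\sum_x\Delta_{m+i,m}(x).
\end{equation}
So $W_m$ is a positive martingale. We have to decide whether it tends to
zero.

We shall need some properties of the propagator. Put
$\theta(k)=\max\{|\cE(k)|,3\}/J$.

\begin{lemma}\label{L1}
Let $\|\ell\|\ge2$ and $J\ge4$. Then $K_j\ge0$,
$\lambda^{j-1}\le\|K_j\|_1\le2\lambda^{j-1}$, and
$|\hat K_j|\le\theta^{j-1}\|K_j\|_1$. Moreover
$\hat K_j(k)\ge\|K_j\|_1/2$ whenever $j(1-\cE(k)/J)\le1/4$.
\end{lemma}

\begin{proof}
Suppose $K_{j-1}\ge0$ and $K_j\ge\frac12\ell*K_{j-1}$, as is true for $j=1$.
Then $\ell*K_j\ge\frac12\|\ell\|^2K_{j-1}\ge2K_{j-1}$, whence
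$K_{j+1}\ge\frac12\ell*K_j$. So all $K_j$ are nonnegative, and
$\|K_j\|_1=\hat K_j(0)=(\lambda^j-\lambda^{-j})/(\lambda-\lambda^{-1})$.

The nonzero roots in \eqref{cheb} come in pairs $\pm y$ with $|y|<2$, and
$|\cE^2-y^2|\le\theta^2(J^2-y^2)$. This gives the upper bound on
$|\hat K_j|$. The lower bound follows from
$(\cE-y)/(J-y)\ge1-2(1-\cE/J)$.
\end{proof}

\section{Fluctuations of the signal}

In this section $\sigma\ge\sigma_c$, $\|\ell\|\ge2$ and $J\ge4$. The walk
makes the straight step $(1,0)$ with probability $1-\mu=\sigma^2/z$. Its
other steps have the law $\rho_j=r_j/\mu$, $j\ge2$. By Lemma~\ref{L1},
\begin{equation}\label{anorm}
a_j\ge0,\qquad
1\le\frac{\|a_j\|_1^2}{(1-\mu)e^{-\delta(j-1)}}\le4,\qquad \|a_j\|_1\le2 .
\end{equation}
Let $v^2$ be the variance of $\xi^2$, and put
\[
h(q)=\sum_{j\ge2}|\hat\rho_j(q)|\le1,\qquad
\beta_N=\int h^2\min\Bigl\{\frac1{1-h},\,3N\Bigr\}.
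\]
The number $\beta_N$ controls how often two such walks meet again after they
have separated.

\begin{proposition}
For every $L$ there are $\beta_*\in(0,1]$, $N_*$ and $C_*$, depending only on
$L$, with the following property. Suppose that $N\ge N_*$ and
\begin{equation}\label{H}
|\xi|\le2,\qquad v^2\le\beta_*\mu,\qquad
\|\rho_j\|_1\le Lj^{-5}\ \ (j\ge2),\qquad \beta_N\le\beta_* .
\end{equation}
Then $\av{W_N^2}\le C_*W_0^2$ for all square summable initial data with
$W_0<\infty$.
\end{proposition}

\begin{proof}
Normalize $W_0=1$. Constants in this proof depend only on $L$. Write
$\tn F_T^2=\sum_{n\le T}\sum_x\av{F_n(x)^2}$. Let $\bar I$ be $I$ restricted
to the layers $1\le n\le N$, and put
\[
A=\tn{\bar I}_N,\qquad B=\tn{\rho*\bar I}_{2N}.
\]
Both are finite, since the potential is bounded. We bound the noise $\Delta$
in terms of $A$ and $B$, and then $A$ and $B$ in terms of the noise.

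\emph{Step 1: one layer.} Fix $m,i\ge1$ and a bounded function $\chi(x)$. Put
$F=f_{m+i|m-1}$ and $a^y=a_i(\cdot-y)$. The variables $\xi_m(y)$,
$\xi_m(y)\xi_m(y')$ and $\xi_m(y)^2-1$ are mutually orthogonal. Therefore, by
\eqref{duh},
\begin{align*}
\av{(\chi,\Delta_{m+i,m})^2}_{m-1}={}&4\sum_yI_m(y)(a^y,\chi F)^2
+2\sum_{y\ne y'}I_m(y)I_m(y')(a^y,\chi a^{y'})^2\\
&+v^2\sum_yI_m(y)^2(a^y,\chi a^y)^2 ,
\end{align*}
where $(\cdot,\cdot)$ is the scalar product. By \eqref{anorm},
$(a^y,G)^2\le2(a^y,G^2)$ for every function $G$. For $i=1$ the middle sum
vanishes. It follows that
\begin{equation}\label{nu}
\av{(\chi,\Delta_{m+i,m})^2}\le\sum_x\chi(x)^2\nu_{m,i}(x),
\end{equation}
with
\begin{align*}
\nu_{m,1}&=8\av{(a_1*I_m)F^2}+v^2\av{I_m^2},\\
\nu_{m,i}&=8\av{(a_i*I_m)(F^2+r_i*I_m)},\qquad i\ge2 .
\end{align*}
Define $Q_i^2=\sum_{m\le N}\sum_x\nu_{m,i}(x)$ and $Q=\sum_{i\ge1}Q_i$.

\emph{Step 2: the noise in terms of $A$ and $B$.} Put
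$S^{(i)}_n=\sum_{j\ge\max(i,2)}r_j*\bar I_{n-j}$. Burkholder's inequality
\cite{Burkholder} states that
$\av{(\sum d_k)^4}\le C\av{(\sum d_k^2)^2}$ for martingale differences $d_k$.
Applied to \eqref{duh}, site by site and layer by layer, it gives for
$m\le N$
\[
\av{(F-\varphi_{m+i})^4(x)}\le C\av{S^{(i)}_{m+i}(x)^2}.
\]
Also $r_i*I_m\le S^{(i)}_{m+i}$ for $i\ge2$. Furthermore
$\av{(a_i*I_m)(x)}\le\|a_i\|_\infty\le\|a_i\|$ and
$\sum_{n,x}\varphi_n(x)^2=1$. Using
$F^2\le2\varphi_{m+i}^2+2(F-\varphi_{m+i})^2$ and the Cauchy--Schwarz
inequality, we obtain
\[
Q_i^2\le16\|a_i\|+CA\,\tn{S^{(i)}}_{N+i}+v^2A^2\,\mathbf 1_{i=1}.
\]
By \eqref{H}, $\|a_i\|\le Ci^{-5/2}$ and
$\tn{S^{(i)}}_{N+i}\le C\mu i^{-4}A$. For $i\le N$ we also have
$\tn{S^{(i)}}_{N+i}\le\mu B$. We use the last bound for $i\le N_*$ and the
preceding one for $i>N_*$. The result is
\begin{equation}\label{Q}
Q\le C+vA+CN_*\sqrt{\mu AB}+C\sqrt\mu\,A/N_*<\infty .
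\end{equation}

\emph{Step 3: $A$ and $B$ in terms of the noise.} Let $\bar\Delta$ be the
part of $\Delta$ with $m\le N$. For fixed $i$ the variables $\Delta_{m+i,m}$
are martingale differences in $m$. Hence \eqref{nu} and the triangle
inequality in $i$ give, for every non-random kernel $w$ supported on $j\ge0$,
\[
\tn{w*\bar\Delta}_{2N}\le\tn w_{2N}\,Q .
\]
In the same way \eqref{mart} gives $\av{(W_N-1)^2}\le Q^2$. By \eqref{ren},
$0\le\bar I\le\av I_N=u*(\varphi^2+\bar\Delta)$. Therefore
\begin{equation}\label{AB}
A\le\tn u_{2N}(1+Q),\qquad B\le\tn{\rho*u}_{2N}(1+Q).
\end{equation}
Now $|\hat u_j(q)|\le1$, and
\[
\sum_j|\hat u_j(q)|\le\sum_{k\ge0}(1-\mu+\mu h)^k=\frac1{\mu(1-h)} .
\]
Thus $\mu\sum_{j\le2N}|\hat u_j(q)|^2\le\min\{(1-h)^{-1},3N\}$. By Young's
inequality, convolution with $\rho$ multiplies this bound by at most $h^2$.
We integrate over $q$, separating $h\le1/2$ from $h>1/2$ for the first
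estimate:
\begin{equation}\label{unorm}
\mu\tn u_{2N}^2\le2+4\beta_N\le6,\qquad
\mu\tn{\rho*u}_{2N}^2\le\beta_N .
\end{equation}

\emph{Step 4.} Insert \eqref{AB} and \eqref{unorm} into \eqref{Q}. The powers
of $\mu$ cancel, and
\[
Q\le C+C\bigl(\beta_*^{1/2}+N_*\beta_*^{1/4}+1/N_*\bigr)(1+Q).
\]
Choose first $N_*$ and then $\beta_*$ so that the coefficient of $1+Q$ is at
most $1/2$. Then $Q\le C$, and $\av{W_N^2}\le1+Q^2\le C_*$.
\end{proof}

Because the bound is uniform in the initial data, it can be applied again
from any layer.

\begin{corollary}
(a) If \eqref{H} holds for all $N\ge N_*$, then almost surely
$W_n\to W_\infty\in(0,\infty)$.

(b) If \eqref{H} holds for one $N\ge N_*$, and $\delta>0$, then almost surely
\[
\liminf n^{-1}\ln\|\Psi_n\|\ge\gamma_2-2C_*N^{-1}\ln(2/\kappa).
\]
\end{corollary}

\begin{proof}
(a) The martingale converges almost surely and in mean square. We have
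$\av{W_\infty}_m=W_m>0$ and $\av{W_\infty^2}_m\le C_*W_m^2$. So the
conditional probability of $W_\infty>0$ is at least $1/C_*$ for every $m$. By
L\'evy's zero-one law it tends to the indicator of this event, which must
therefore equal one.

(b) Divide the evolution into stages. A stage that starts at layer $m$ ends
when $W\le W_m/2$, or after $N$ layers, whichever comes first. Let $p$ be the
conditional probability that it ends with $W>W_m/2$. Optional stopping and
the Cauchy--Schwarz inequality give $W_m\le W_m/2+(C_*p)^{1/2}W_m$. Hence
each stage has full length with conditional probability at least $1/(4C_*)$.
By the law of large numbers for bounded martingale differences, the first $n$
layers meet at most $(4C_*+o(1))n/N$ stages. By \eqref{kappa},
$W\ge\kappa W_m/2$ throughout a stage. Now use \eqref{equiv}.
\end{proof}

For checking \eqref{H}, we note that Lemma~\ref{L1} and \eqref{anorm} imply
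\begin{equation}\label{check}
\mu\le4\sum_{n\ge1}\int\theta^{2n},\qquad
\|\rho_j\|_1\le\frac{\|r_j\|_1}{\|r_2\|_1}
\le\frac{4J^2}{\|\ell\|^2}\int\theta^{2j-2}.
\end{equation}
For an alloy, the variance of $\varepsilon^2$ is at most $4b^2\sigma^2$.
Moreover $\mu\ge\|r_2\|_1=(1-\mu)^2\|\ell\|^2/\sigma^2$ and
$\sigma^2\ge(1-\mu)\lambda^2$. Consequently, if $\mu\le1/2$ and
$2b^2\le\lambda^2$, then
\begin{equation}\label{alloy}
|\xi|\le2,\qquad v^2\le16\mu b^2/\|\ell\|^2 .
\end{equation}

\section{Coherent phase}

Below the threshold we use a linear martingale, as Bolthausen did for
polymers \cite{Bolthausen}. Since $\psi$ changes sign, cancellation in its
limit has to be excluded.

\begin{lemma}\label{L2}
If $0<\sigma<\sigma_c$, then every signal has almost surely
$\liminf\lambda^{-n}\|\Psi_n\|_1>0$.
\end{lemma}

\begin{proof}
Put $X_n=\lambda^{-n}\sum_x[\psi_{n+1}(x)-\lambda^{-1}\psi_n(x)]$. By
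\eqref{rec}, $X_n-X_{n-1}=-\sum_x\varepsilon_n(x)f_n(x)$. Since
$\sum_{n,x}\av{I_n(x)}=W_0/(1-\sigma^2/\sigma_c^2)$, this martingale
converges almost surely and in mean square. It suffices to show that
$X_\infty\ne0$.

Condition on the layers before $n$, and suppose that $\psi_n(y)\ne0$ for some
$y$. This is so for at least one of any two consecutive $n$. By linearity,
\[
X_\infty=X'-\varepsilon_n(y)f_n(y)Y,
\]
where $X'$ and $Y$ do not depend on $\varepsilon_n(y)$. Here $Y$ is the limit
of the same martingale for the data $(\mathbf 1_{\{y\}},0)$, in the potential
shifted by $n$ layers. It is independent of the first $n$ layers, its law
does not depend on $n$ or $y$, and $\av Y=1$. The conditional probability of
$X_\infty\ne0$ is thus at least
$P(Y\ne0)[1-\sup_tP(\varepsilon=t)]>0$. L\'evy's zero-one law completes the
proof.
\end{proof}

\section{High-dimensional systems}

We prove Theorem~\ref{T1}. Here $\cE=E+2d\,\omega$, with
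$\omega(k)=d^{-1}\sum_i\cos k_i$. For large $d$ and $E^2\le d$,
\[
\theta\le|\omega|+d^{-1/2},\qquad 1-\theta\ge\tfrac12(1-|\omega|),\qquad
J^2/\|\ell\|^2\le8d .
\]
The function $\omega$ is a mean of $d$ independent, centred, bounded
variables, so $\int\omega^8\le Cd^{-4}$. The integral
$\int(1-|\omega|)^{-10}$ is finite for $d=21$, and by Jensen's inequality it
does not increase with $d$. In particular $g_2(\gamma_c)<\infty$, so
$\sigma_c>0$ and \eqref{slope} holds.

With constants independent of $d$, we have $\int\theta^2\le C/d$. For
$n\ge2$ the Cauchy--Schwarz inequality gives
\[
n^5\int\theta^{2n}\le C\int\theta^4(1-\theta)^{-5}\le Cd^{-2}.
\]
By \eqref{check}, uniformly in $\sigma\ge\sigma_c$,
\[
\mu\le C/d,\qquad \|\rho_j\|_1\le Cd^{-1}j^{-5}\quad(j\ge3).
\]
Since $\rho_2$ is proportional to $\ell(x)^2$, we have
$\hat\rho_2=\|\rho_2\|_1[\eta+(1-\eta)\omega]$, where $\eta=E^2/(E^2+2d)$.
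For large $d$ it follows that
\[
h\le C/d+\eta+|\omega|,\qquad 1-h\ge\tfrac14(1-|\omega|).
\]
Another application of the Cauchy--Schwarz inequality gives
$\beta_N\le C(d^{-1}+\eta^2)$ for all $N$. By \eqref{alloy},
$v^2\le8\mu b^2/d$. Take $L=64$, and then $D_0$ large and $c_0$ small.
Condition \eqref{H} now holds for all $N$ and all $\sigma\ge\sigma_c$, even
with $L/2$ and $\beta_*/2$ in place of $L$ and $\beta_*$.

By part (a) of the Corollary, $0<W_\infty<\infty$. For $\sigma>\sigma_c$,
\eqref{equiv} then proves (b), and hence $\gamma_0=\gamma_2$. For
$\sigma=\sigma_c$, \eqref{equiv} gives
$\liminf\lambda^{-n}\|\Psi_n\|_1>0$, and Lemma~\ref{L2} gives the same for
$\sigma<\sigma_c$. The support of $\Psi_n$ has $O(n^d)$ sites, so
$\|\Psi_n\|\ge cn^{-d/2}\|\Psi_n\|_1$. Together with \eqref{upper} this
proves (a).

For (c), sections 3 and 4 apply to a periodic cross-section, with averages
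over the discrete momenta in place of integrals. The propagators agree with
those of $\mathbb Z^d$ for $j<M/2$, and obey \eqref{cheb} for all $j$. Since
$\delta>0$, dominated convergence in \eqref{gen} gives
$\gamma_2^{(M)}\to\gamma_2$. It also gives $\mu^{(M)}\to\mu$ and
$\sum_jj^5\|\rho_j^{(M)}-\rho_j\|_1\to0$, where the cross-section is
identified with a centred box. As $h$ is continuous,
$\beta_N^{(M)}\to\beta_N$ for each fixed $N$. So \eqref{H} holds for large
$M$, with $\kappa$ independent of $M$. By \eqref{upper} and part (b) of the
Corollary, the largest exponent of the bar lies in
$[\gamma_2^{(M)}-C/N,\gamma_2^{(M)}]$. Let $M\to\infty$ and then
$N\to\infty$. \qed

\section{2-D case}

\subsection{Power-law hopping}

We prove Theorem~\ref{T2}. Until $R$ is fixed, constants are independent of
$R$ and of $\delta\in[0,1]$, and $\asymp$ means equality up to such
constants. We have $J\asymp\|\ell\|^2\asymp R$. For $|k|\le\pi$,
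\begin{equation}\label{symb}
\frac{|\cE|}J\le\frac C{|Rk|},\qquad
1-\frac{\cE}J\le C|Rk|^\alpha,\qquad
1-\frac{|\cE|}J\ge c\min(1,|Rk|^\alpha).
\end{equation}
The first bound follows by summation by parts, and the second from
$1-\cos kx\le\min(2,|kx|)$. For large $|Rk|$ the third follows from the
first. Otherwise we keep the terms with $1\le|kx|\le2$ in
$J-|\cE|\ge\sum_x\ell(x)(1-|\cos kx|)$. As $\alpha<1/2$, \eqref{symb} implies
$g_2(\gamma_c)<\infty$, so $\sigma_c>0$ and $s_c>0$.

The first and third bounds combine to
$\theta\le(1+c|Rk|^\alpha)^{-1/\alpha}$. Substitute $y=c|Rk|^\alpha$, and use
the Beta integral
$\int_0^\infty y^{1/\alpha-1}(1+y)^{-3n/(2\alpha)}dy\le Cn^{-1/\alpha}$. For
$n\ge1$ this gives
\begin{equation}\label{tail}
\int_{|k|\ge|q|/2}\theta^{2n}\le
\frac CR\,n^{-1/\alpha}(1+c|Rq|^\alpha)^{-n/(2\alpha)} .
\end{equation}
In the other direction, Lemma~\ref{L1} gives $\hat a_j\ge\|a_j\|_1/2$ for
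$|Rk|^\alpha\le c/j$. Together with \eqref{anorm}, this shows that for large
$R$
\[
\mu\asymp1/R,\qquad \|\rho_j\|_1\asymp e^{-\delta j}j^{-1/\alpha}.
\]
So the third condition in \eqref{H} holds with $L$ independent of $R$. The
first two hold for large $R$, by \eqref{alloy}.

In $\hat r_j(q)=\int\hat a_j(k)\hat a_j(q-k)$, one of the two arguments is at
distance at least $|q|/2$ from zero. The Cauchy--Schwarz inequality and
\eqref{tail} yield
\[
|\hat\rho_j(q)|\le C\|\rho_j\|_1(1+c|Rq|^\alpha)^{-(j-1)/(4\alpha)} .
\]
Hence $h(q)\le C(1+|Rq|)^{-1/4}$. Also $|\hat\rho_j(q)|\le\|\rho_j\|_1/2$ for
$j\ge j_q=C/\min(1,|Rq|^\alpha)$. Summing over $j_q\le j\le2j_q$, we get
\[
1-h(q)\ge c\min(1,|Rq|^{1-\alpha})\qquad\text{if }|Rq|^\alpha\ge\delta .
\]
The remaining $q$ have measure at most $\delta^{1/\alpha}/R$. Therefore
\[
\beta_N\le CR^{-1/2}+3N\delta^{1/\alpha}/R .
\]
Now fix $R$ large. Condition \eqref{H} then holds for all
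$N\le\delta^{-1/\alpha}$. For small $t>0$ we have $\delta\sim2s_ct$. Part (b)
of the Corollary, with $N=\lfloor\delta^{-1/\alpha}\rfloor$ and
\eqref{kappa}, gives the stated lower bound. The upper bound is
\eqref{upper}.

At $\sigma=\sigma_c$, \eqref{H} holds for all $N$. As in section 6, we
conclude that $\liminf\lambda^{-n}\|\Psi_n\|_1>0$ for all
$\sigma\le\sigma_c$. To pass to the Euclidean norm we show that the signal
spreads only polynomially.

Let $\ell'$ be $\ell$ restricted to $|x|\le s$, where $s\ge R$. Its
propagator $K'$ obeys Lemma~\ref{L1}, and
\[
K_j-K_j'=\sum_{i=1}^{j-1}K_{j-i}*(\ell-\ell')*K_i' .
\]
For $|x|\ge jR$ choose $s=|x|/j$, so that $K'_j(x)=0$. For the other $x$ use
$a_j(x)\le2$. This gives $a_j(x)\le Cj^3(1+|x|)^{-1-\alpha}$, and the same
bound holds for $|\varphi_j(x)|$. A walk that reaches $(n,x)$ makes a lateral
step of length at least $|x|/n$. Summing over the starting layer and the
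duration of that step, we find
\[
u_n(x)\le n^2\max\{r_j(y):j\le n,\ |y|\ge|x|/n\}.
\]
Thus $\av{I_n(x)}\le Cn^C(1+|x|)^{-2-2\alpha}$, and for a large power $P$
\[
\sum_{|x|>n^P}\av{|f_n(x)|}\le Cn^{-2}.
\]
So $\|f_n\|_1\le Cn^{P/2}\|f_n\|+o(1)$ almost surely, and
$\gamma_0=\gamma_c$. \qed

\subsection{Square lattice}

We prove Theorem~\ref{T3} by adapting the overlap estimate of \cite{CH,CSY}
and the block argument of \cite{CV} to the martingale $W$. Here $\sigma_c=0$,
so $\delta>0$. By assumption $v>0$.

The variable $W_m$ is a quadratic polynomial in $\xi_m$, in which
$\xi_m(y)^2$ has the coefficient $I_m(y)$. Its conditional variance is
therefore at least $v^2\|I_m\|^2$. For $0\le y\le1/\kappa$ we have
$\sqrt y\le1+(y-1)/2-c(y-1)^2$. Hence
$\av{W_m^{1/2}}_{m-1}\le W_{m-1}^{1/2}e^{-cO_m}$, where
$O_m=\|I_m\|^2/W_{m-1}^2$, and so
\begin{equation}\label{super}
\Bigl\langle W_n^{1/2}\exp\Bigl(c\sum_{m\le n}O_m\Bigr)\Bigr\rangle
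\le W_0^{1/2}.
\end{equation}
By \eqref{equiv} and \eqref{kappa} there is $c_1>0$ such that
$\|I_m\|_1\ge2c_1W_{m-1}$ for at least one of any two consecutive $m$. Put
$T_m=\sum_{|x|>n^{3/4}}I_m(x)$, and call $m\le n$ bad if $T_m>c_1W_{m-1}$. If
no $m$ is bad, the Cauchy--Schwarz inequality gives
$\sum_{m\le n}O_m\ge cn^{1/4}$.

Since $W^{1/2}$ is a supermartingale, the event that a given $m$ is bad
contributes at most $(\av{T_m}/c_1)^{1/2}$ to $\av{W_n^{1/2}}$. Now
$\av I=u*\varphi^2$. The functions $r_j$ and $\varphi_j^2$ are supported in
$|x|\le j+C$ and have mass at most $Cj^2e^{-\delta j}$. The walk thus makes
at most $n$ symmetric steps with exponential tails, and Chernoff's bound
gives $\av{T_m}\le Ce^{-c\sqrt n}$. With \eqref{super} we obtain
$\av{W_n^{1/2}}\le C\exp(-cn^{1/4})$.

By \eqref{equiv}, $\|\Psi_n\|_1\le C(nz^nW_n)^{1/2}$. We can therefore fix
$n$ so that $\av{\|\Psi_n\|_1}\le z^{n/2}/2$ for both point sources
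$(\mathbf 1_{\{0\}},0)$ and $(0,\mathbf 1_{\{0\}})$. Linearity, translation
invariance and the independence of successive blocks of $n$ layers give, for
every signal,
\[
\av{\|\Psi_{kn}\|_1}\le2^{-k}z^{kn/2}\|\Psi_0\|_1 .
\]
By the Borel--Cantelli lemma the almost sure growth rate is at most
$\gamma_2-n^{-1}\ln2$. \qed

\section{Conclusion}

We return to the points at issue between \cite{Comment} and \cite{Reply}.

Whether $\av{\psi^2}$ may replace $\av{\ln|\psi|}$ depends on the lattice.
For high-dimensional alloys it may: the filter pole \eqref{pole} is the exact
growth rate of a single realization, although it depends on the disorder. On
the square lattice it may not, for instance for the box distribution of any
width.

A disorder-driven first-order transition does occur, and with slowly decaying
lateral hopping it occurs in two dimensions. The phase, however, is fixed
with probability one by the energy and the disorder strength. In the models
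of Theorems~\ref{T1} and~\ref{T2} there is no mixture of phases over
realizations in the parameter ranges treated. By Theorem~\ref{T1}(c),
transfer matrices of growing width reproduce the strong-disorder branch.

Finally, we state the limits of these results. We have not computed $D_0$,
and the exact formula above $\sigma_c$ is proved only for alloys, where the
modulus of the potential fluctuates little. The exponent $\gamma_0$ is the
largest one and is positive on both sides of $\sigma_c$, whereas the
localization length is governed by the smallest. Our transition therefore
does not imply extended eigenstates. It is consistent with the scaling theory
\cite{Abrahams} and with the pure point spectrum recently reported for the
square lattice \cite{OpenAI}.

\end{document}
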